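\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Nm}{Nm}

\title{Nonlinear symmetries of power-free integers in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

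\begin{document}

\begin{abstract}
Gundlach and Kl\"uners determined the $\Z$-linear bijections of the ring of integers of a number field that preserve the $k$-free integers, for $k\geq2$. We remove the assumption of linearity. In a field of degree $n$, a bijection $f$ that preserves $k$-freeness of differences in both directions and satisfies $\log\|f(x)\|=o(\|x\|^{n/k})$ is composed of a field automorphism, a multiplication by a unit and a translation.

This growth condition is optimal. For every field, we find the exact rate of growth at which uncountably many such bijections appear. Over $\Q$, the rate is $\log|f(x)|\approx k(2|x|)^{1/k}$, and below it only the maps $t\pm x$ exist. We also settle the case $k=1$ for all number fields, with no growth condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$. We write $V_{K,k}$ for the set of \emph{$k$-free} elements of $\OO_K$, those lying in $\p^k$ for no prime $\p$. Let $\Gamma_{K,k}$ be the graph on $\OO_K$ in which $x$ and $y$ are adjacent when $x-y\in V_{K,k}$. We measure algebraic integers by $\|x\|=\max_\sigma|\sigma(x)|$, where $\sigma$ runs over the complex embeddings. A map $\OO_K\to\OO_L$ is \emph{standard} if it has the form $x\mapsto t+\varepsilon\tau(x)$ with $t\in\OO_L$, $\varepsilon\in\OO_L^\times$ and a field isomorphism $\tau:K\to L$.

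\subsection{Symmetries}

Gundlach and Kl\"uners \cite[Theorem 1.1]{GK} proved that for $k\geq2$, every $\Z$-linear bijection $A$ of $\OO_K$ with $A(V_{K,k})=V_{K,k}$ is standard. These $A$ are precisely the additive automorphisms of $\Gamma_{K,k}$. We show that additivity can be replaced by a weak bound on the size of the map.

\begin{theorem}\label{main}
Let $K,L$ be number fields, let $n=[K:\Q]$ and $k,l\geq2$. For a bijection $f:\OO_K\to\OO_L$ with
\[
\log\|f(x)\|=o(\|x\|^{n/k})\qquad\text{as }\|x\|\to\infty,
\]
the following are equivalent:
\begin{enumerate}
\item (Global condition.) We have $x-y\in V_{K,k}$ if and only if $f(x)-f(y)\in V_{L,l}$.
\item (Local condition.) There is a bijection $\varphi$ from the primes of $K$ to the primes of $L$ such that $x\equiv y\bmod\p^k$ if and only if $f(x)\equiv f(y)\bmod\varphi(\p)^l$.
\item We have $k=l$, and $f$ is standard.
\end{enumerate}
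\end{theorem}

Linear maps satisfy the growth condition, so this contains the result just quoted. The implication (c) $\Rightarrow$ (a) is immediate. The equivalence of (a) and (b) holds regardless of growth (Theorem~\ref{local}). The remaining implication is a consequence of Theorem~\ref{threshold}(a) below.

\subsection{The growth threshold}

To describe how fast $f$ may grow, we fix an enumeration $x_1,x_2,\dots$ of $\OO_K$ with $\|x_1\|\leq\|x_2\|\leq\cdots$ and put
\[
\fm_i=\prod_{\p:\ \p^k\mid x_i-x_j\text{ for some }j<i}\p^k,\qquad
\omega(x_i)=\frac1n\log\Nm(\fm_i),\qquad
\gamma(f)=\limsup_{i\to\infty}\frac{\log\|f(x_i)\|}{\omega(x_i)}.
\]
We have $\omega(x)\asymp\|x\|^{n/k}$ for large $x$, and $\omega(x)\sim k(2|x|)^{1/k}$ if $K=\Q$ (Lemma~\ref{omega}).

\begin{theorem}\label{threshold}
Let $K,L$ be number fields and $k,l\geq2$. Consider the graph isomorphisms $f:\Gamma_{K,k}\to\Gamma_{L,l}$.
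\begin{enumerate}
\item If $\gamma(f)<\gamma_{K,k}$, then $f$ is standard. Here $\gamma_{K,k}\in(0,1]$ is the constant \eqref{gamma0}. It satisfies $\gamma_{\Q,k}=1$, and $\gamma_{K,k}\to1$ as $k\to\infty$ for every $K$.
\item At most countably many $f$ satisfy $\gamma(f)<1$.
\item If $k=l$ and $\zeta_K=\zeta_L$, then uncountably many $f$ satisfy $\gamma(f)=1$.
\end{enumerate}
\end{theorem}

There are only countably many standard maps, so (c) shows that $o$ cannot be replaced by $O$ in Theorem~\ref{main}, for any $K$ and $k$. Over $\Q$, the two bounds meet exactly.

\begin{corollary}
Let $k\geq2$. The only automorphisms $f$ of $\Gamma_{\Q,k}$ with
\[
\limsup_{|x|\to\infty}\frac{\log|f(x)|}{|x|^{1/k}}<2^{1/k}k
\]
are the maps $x\mapsto t\pm x$. Equality holds for uncountably many automorphisms.
\end{corollary}

For $K\neq\Q$, we do not decide whether the countable set in (b) consists of standard maps only; see Section~\ref{open}. Theorems~\ref{threshold}(c) and~\ref{local} also give:

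\begin{corollary}
For $k,l\geq2$, we have $\Gamma_{K,k}\cong\Gamma_{L,l}$ if and only if $k=l$ and $\zeta_K=\zeta_L$.
\end{corollary}

Non-isomorphic fields can share a zeta function \cite{Perlis}. The graph alone therefore does not determine the field, whereas the graph up to slowly growing isomorphisms does.

\subsection{Units}

For $k=1$ we have $V_{K,1}=\OO_K^\times$. The components of $\Gamma_{K,1}$ are the cosets of the ring $\Z[\OO_K^\times]$. Recall that a CM field is a totally imaginary quadratic extension $K$ of a totally real field $K^+$. We call $K$ \emph{exceptional} if it is a CM field other than $\Q(\sqrt{-1})$ and $[\OO_K^\times:\OO_{K^+}^\times]\leq2$.

\begin{theorem}\label{units}
Let $K$ be a number field.
\begin{enumerate}
\item If $K$ is not exceptional, every automorphism of $\Gamma_{K,1}$ agrees with a standard map on each component. In particular, every $\Z$-linear bijection $A$ of $\OO_K$ with $A(\OO_K^\times)=\OO_K^\times$ is standard.
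\item If $K$ is exceptional, there is such a $\Z$-linear bijection that is not standard.
\end{enumerate}
\end{theorem}

\subsection{Known results}

The linear problem goes back to work on the extended symmetry groups of $k$-free shifts \cite{BBHLN}. It was solved for quadratic fields in \cite{BBN}, and for all number fields and $k\geq2$ in \cite{GK}. For $k=1$, linear maps on totally real fields are treated in \cite[Theorem 6.1]{GK}. Seguin \cite{Seguin} studied linear maps of polynomial rings, and the more recent papers \cite{Araujo,DHK} concern shift spaces of more general sieves. We know of no earlier result on nonlinear automorphisms of $\Gamma_{K,k}$.

Condition (b) of Theorem~\ref{main} links the problem to the pseudo-polynomials of Hall \cite{Hall} and Ruzsa \cite{Ruzsa}; see \cite{DR} for an account. Our corollary over $\Q$ is an analogue of Ruzsa's conjecture on their growth. The construction of an auxiliary recurrence in Section~\ref{recurrences} follows the method of Perelli and Zannier \cite{PZ}. Hall built non-polynomial examples by choosing one value after another. We do so too, combined with the back-and-forth argument familiar from the Rado graph \cite{Cameron}. The difficulty is that our maps must also preserve \emph{in}congruence modulo every $\p^k$, at no cost in the growth constant. We overcome it by a random construction, analysed with the critical interval method from the theory of random greedy processes (see \cite{BFL}).

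\subsection{Structure of the paper}

Section~\ref{sec_local} recovers the residue classes from the graph. Section~\ref{sec_lattices} collects estimates on ideals. Parts (a) and (b) of Theorem~\ref{threshold} are proved in Section~\ref{sec_slow}, and part (c) in Section~\ref{sec_critical}. Section~\ref{sec_units} contains the proof of Theorem~\ref{units}. Implied constants depend only on $K$, $L$ and $k$.

\section{Local-global principle}\label{sec_local}

We use the following case of \cite[Lemma 3.4(a)]{GK}. Densities are taken with respect to the balls $\|x\|\leq X$.

\begin{lemma}\label{density}
Let $k\geq2$ and let $T\subseteq\OO_K$ be finite. For each prime $\p$, let $A_\p\subseteq\OO_K/\p^k$ be non-empty, and assume that for all but finitely many $\p$ it contains every class disjoint from $T$. Then the $x\in\OO_K$ with $(x\bmod\p^k)\in A_\p$ for all $\p$ have density $\prod_\p|A_\p|\Nm(\p)^{-k}>0$.
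\end{lemma}

A subset of $\OO_K$ is \emph{admissible} if it misses a class modulo $\p^k$ for every $\p$. In $\OO_L$, we use the exponent $l$. The admissible sets are the points of the $k$-free shift space of \cite{BBHLN,GK}.

\begin{theorem}\label{local}
Let $k,l\geq2$ and let $f:\OO_K\to\OO_L$ be any bijection. Each of the conditions (a) and (b) of Theorem~\ref{main} is equivalent to:
\begin{itemize}
\item[$(*)$] A set $S\subseteq\OO_K$ is admissible if and only if $f(S)$ is admissible.
\end{itemize}
If they hold, then $k=l$ and $\Nm(\varphi(\p))=\Nm(\p)$ for all $\p$. Hence $\zeta_K=\zeta_L$ and $[L:\Q]=n$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). By Lemma~\ref{density}, a finite set is admissible exactly when its elements have a common neighbour. A set is admissible exactly when its finite subsets are. So (a) implies $(*)$.

Assume $(*)$ and fix $\p$. Choose a complete residue system $S$ modulo $\p^k$ whose elements lie in $\mathfrak r^k$ for every prime $\mathfrak r\neq\p$ with $\Nm(\mathfrak r)\leq\Nm(\p)$. For $s\in S$ and $y\in\OO_K$, let $S_{s,y}=(S\setminus\{s\})\cup\{y\}$. This set meets at most two classes modulo each of these $\mathfrak r^k$, and it is too small to cover all classes modulo the $k$-th power of a prime of larger norm. Thus $S_{s,y}$ is inadmissible if and only if $y\equiv s\bmod\p^k$.

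The set $S$ is minimal inadmissible, hence so is $f(S)$. Therefore $f(S)$ is a complete residue system modulo $\q^l$ for some prime $\q$ of $L$. If $f(y)\equiv f(s)\bmod\q^l$, then $f(S_{s,y})$ is inadmissible, so $y\equiv s\bmod\p^k$. This shows $f^{-1}(f(s)+\q^l)\subseteq s+\p^k$. As $s$ varies, both sides run through partitions of $\OO_K$, so they are equal. Put $\varphi(\p)=\q$. A prime is determined by its partition into classes, so the same argument for $f^{-1}$ gives an inverse of $\varphi$. This proves (b).

Counting classes gives $\Nm(\p)^k=\Nm(\varphi(\p))^l$. Taking $\p$ of degree one yields $l\mid k$, and by symmetry $k=l$. Finally, the degree of a number field is the largest number of primes having the same norm.
\end{proof}

From here through Section~\ref{sec_critical}, we may and do assume that $k=l\geq2$ and $\zeta_K=\zeta_L$. By an \emph{isomorphism} we mean a graph isomorphism $\Gamma_{K,k}\to\Gamma_{L,k}$.

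\section{Ideal lattices}\label{sec_lattices}

View a non-zero ideal $\fa$ as a lattice in $(K\otimes\R,\|\cdot\|)$, with first minimum $\mu(\fa)$ and covering radius $\rho(\fa)$. We have
\[
\Nm(\fa)^{1/n}\leq\mu(\fa)\leq2\rho(\fa)\leq2c_K\Nm(\fa)^{1/n},\qquad c_K:=\sup_\fa\frac{\rho(\fa)}{\Nm(\fa)^{1/n}}.
\]
The constant $c_K$ is finite by the finiteness of the class number and Dirichlet's unit theorem, and $c_\Q=\frac12$. Since $\fa$ has a fundamental domain inside the ball of radius $\rho(\fa)$, there is a constant $v_K>0$ such that, uniformly in $a$, $\fa$ and $Z$,
\begin{equation}\label{count}
\#\{x\in a+\fa:\|x\|\leq Z\}=v_K\frac{Z^n}{\Nm(\fa)}+O\Big(1+\Big(\frac{Z^n}{\Nm(\fa)}\Big)^{1-1/n}\Big).
\end{equation}
In particular, $\|x_i\|^n\asymp i$ for $i\geq2$. We put $W_i=i^{1/k}$.

\begin{lemma}\label{omega}
As $\|x\|\to\infty$, we have
\[
(1+o(1))\frac kn\Big(\frac{\|x\|}{c_K}\Big)^{n/k}\leq\omega(x)\leq(1+o(1))\frac kn(2\|x\|)^{n/k}.
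\]
In particular, $\omega(x_i)\asymp W_i$ for large $i$.
\end{lemma}

\begin{proof}
If $\rho(\p^k)<\|x_i\|$, then $x_i$ is congruent modulo $\p^k$ to a smaller element, so $\p\mid\fm_i$. If $\p\mid\fm_i$, then $\mu(\p^k)\leq2\|x_i\|$. Now apply the prime ideal theorem.
\end{proof}

\begin{lemma}\label{shell}
Let $\nu$ be $\mu$ or $\rho$. If $X\to\infty$ and $\delta\to0$, then
\[
\sum_{\p:\ X\leq\nu(\p^k)\leq(1+\delta)X}\log\Nm(\p)=o(X^{n/k}).
\]
\end{lemma}

\begin{proof}
The lattices $u\fa$ with $u\in(K\otimes\R)^\times$ and $|\Nm(u)|\Nm(\fa)=1$ form a compact group $G$, a quotient of the group of idele classes of norm one. By Hecke's theorem \cite[Chapter XV, \S5]{LangANT}, the elements $[\p]=\Nm(\p)^{-1/n}\p$, ordered by the norm of $\p$, are equidistributed in $G$. We have $\nu(\p^k)=\Nm(\p)^{k/n}h([\p])$ for a continuous function $h:G\to\R_{>0}$.

Fix $\eta\in(0,1)$. Partition $G$ into finitely many sets $G_j$ with boundary of measure zero, on each of which $h$ varies by a factor of at most $1+\eta$. For $\delta\leq\eta$, the primes in the sum with $[\p]\in G_j$ have norms in an interval $[t,(1+\eta)^{2n/k}t]$ with $t\asymp X^{n/k}$. They contribute $O(\eta\operatorname{meas}(G_j)X^{n/k})+o(X^{n/k})$. Sum over $j$ and let $\eta\to0$.
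\end{proof}

\section{Maps of slow growth}\label{sec_slow}

\subsection{Statement}

We prove Theorem~\ref{threshold}(a) with $\gamma_{\Q,k}=1$ and
\begin{equation}\label{gamma0}
\gamma_{K,k}=\sup_{\beta>1}\,(1-\beta^{-n})\big(2c_K(\beta+1)\big)^{-n/k}\qquad\text{for }K\neq\Q.
\end{equation}
This lies in $(0,1]$ and tends to $1$ as $k\to\infty$. A \emph{recurrence} for $f$ is an identity
\[
\sum_{s\in S}a_sf(x+s)=0\qquad\text{for all }x\in\OO_K,
\]
where $S\subseteq\OO_K$ is finite and non-empty and $0\neq a_s\in\OO_L$. The claim follows from two lemmas.

\begin{lemma}\label{has_recurrence}
An isomorphism $f$ with $\gamma(f)<\gamma_{K,k}$ satisfies a recurrence.
\end{lemma}

\begin{lemma}\label{recurrence_standard}
An isomorphism that satisfies a recurrence is standard.
\end{lemma}

\subsection{Finding a recurrence}\label{recurrences}

We use Siegel's lemma \cite[Chapter I, \S2]{LangT}: a system of $M$ homogeneous linear equations in $M'>M$ unknowns, with coefficients in $\OO_L$ of size at most $H\geq1$, has a non-zero solution in $\OO_L$ whose entries $a$ satisfy $\log\|a\|\leq\frac{M}{M'-M}(\log(M'H)+O(1))+O(1)$.

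\begin{proof}[Proof of Lemma~\ref{has_recurrence}]
Let $\varphi$ be the bijection of primes attached to $f$. Call $g:\OO_K\to\OO_L$ \emph{periodic} if $g(x)\bmod\varphi(\p)^k$ depends only on $x\bmod\p^k$, for each $\p$. If a periodic $g$ vanishes at $x_1,\dots,x_{i-1}$, then $g(x_i)$ lies in an ideal of norm $e^{n\omega(x_i)}$, so either $g(x_i)=0$ or $\log\|g(x_i)\|\geq\omega(x_i)$. By induction:
\begin{equation}\label{extrapolate}
\text{if $g(x)=0$ for $\|x\|\leq X$ and $\|g(x)\|<e^{\omega(x)}$ for $\|x\|>X$, then $g=0$.}
\end{equation}
Fix $\gamma$ with $\gamma(f)<\gamma<\gamma_{K,k}$. By Lemma~\ref{omega}, for large $Z$ we have $\log\|f(x)\|\leq\gamma\frac kn(2Z)^{n/k}$ whenever $\|x\|\leq Z$.

\emph{The case $K\neq\Q$.} Choose $\beta>1$ for which the expression in \eqref{gamma0} exceeds $\gamma$. For large $X$, consider the periodic function $g(x)=\sum_{\|s\|\leq\beta X}a_sf(x+s)$. Solve the equations $g(x)=0$ for $\|x\|\leq X$ by Siegel's lemma. Here $M/(M'-M)\to1/(\beta^n-1)$ as $X\to\infty$. Hence, uniformly for $\|x\|>X$,
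\[
\log\|g(x)\|\leq(1+o(1))\frac{\beta^n}{\beta^n-1}\,\gamma\,\frac kn\big(2(\beta+1)\|x\|\big)^{n/k}<\omega(x)
\]
by Lemma~\ref{omega}. So $g=0$ by \eqref{extrapolate}.

\emph{The case $K=\Q$.} Now $L=\Q$ and $\varphi$ is the identity, so polynomials are periodic. Choose a small $\beta>0$ and then an integer $E>1/\beta$ such that $\frac{\beta E}{\beta E-1}(1+\beta)^{1/k}\gamma<1$. Consider
\[
g(x)=\sum_{|s|\leq\beta X}\ \sum_{0\leq j<E}a_{s,j}\,x^jf(x+s).
\]
This time $M/(M'-M)\to1/(\beta E-1)$, and we obtain, for $|x|>X$,
\[
\log|g(x)|\leq(1+o(1))\frac{\beta E}{\beta E-1}\,\gamma\,k\big(2(1+\beta)|x|\big)^{1/k}<\omega(x).
\]
Again $g=0$. Thus the series $\sum_{x\geq0}f(x)z^x$ satisfies a linear differential equation with polynomial coefficients, and so continues analytically across some point of the unit circle. Its coefficients are integers, and its radius of convergence is $1$ because $k\geq2$. By the P\'olya--Carlson theorem \cite{Carlson}, such a series is rational. Hence some non-trivial integer combination $\sum_sa_sf(x+s)$ vanishes for all large $x$. Being periodic, it is divisible by every prime at every $x$, so it vanishes identically.
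\end{proof}

\subsection{Solving the recurrence}

\begin{proof}[Proof of Lemma~\ref{recurrence_standard}]
We first show that $f$ is a polynomial map. Let $m=|S|$. Take an unramified prime $\p$ of degree one above a prime number $p>m$, such that the elements of $S$ are distinct modulo $\p$ and no $a_s$ lies in $\varphi(\p)$. There are infinitely many such $\p$. Modulo $\varphi(\p)$, the map $f$ induces a function $h$ from $\OO_K/\p^k=\Z/p^k\Z$ to $\F_p$.

The shift $T$ by $1$ on such functions satisfies $(T-1)^{p^k}=0$. Choose integers $e_s\geq0$ with $e_s\equiv s\bmod\p^k$. The recurrence says that
\[
\sum_sa_sT^{e_s}=\sum_{j\geq0}\Big(\sum_sa_s\binom{e_s}{j}\Big)(T-1)^j
\]
annihilates $h$. The matrix $\big(\binom{e_s}{j}\big)_{s\in S,\,0\leq j<m}$ is invertible over $\F_p$ by Vandermonde's formula. So the operator is $(T-1)^j$ times an invertible one for some $j<m$, and $(T-1)^mh=0$. Every translation by an element of $\OO_K$ acts as a power of $T$. Hence all $m$-fold differences of $f$ vanish modulo $\varphi(\p)$. This holds for infinitely many $\p$, so they vanish, and $f$ is a polynomial map.

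Let $F\supseteq L$ be a Galois number field into which $K$ has $n$ embeddings $\sigma_1,\dots,\sigma_n$. Then $f(x)=\Phi(\sigma_1(x),\dots,\sigma_n(x))$ for a polynomial $\Phi$ over $F$. Let $\fP$ be a prime of $F$ above a large completely split prime number $p$. The primes of $K$ above $p$ are the $n$ distinct primes $\sigma_j^{-1}(\fP)$, and one of them, say for $j=j_0$, is $\varphi^{-1}(\fP\cap L)$. By the Chinese remainder theorem, the function $\Phi\bmod\fP$ on $\F_p^n$ depends only on the coordinate $j_0$. As $p>\deg\Phi$, the polynomial $\Phi\bmod\fP$ involves only that variable. Some $j_0$ occurs for infinitely many $\fP$. Therefore $f(x)=\Phi(\sigma(x))$ for one embedding $\sigma$ and a non-constant polynomial $\Phi$ in one variable.

Suppose $\deg\Phi\geq2$. Enlarge $F$ so that $\Phi'$ has a root $\alpha\in F$, take $\fP$ as before, and let $\p=\sigma^{-1}(\fP)$. Since $\Phi\bmod\fP$ is not constant, the previous paragraph gives $\varphi(\p)=\fP\cap L$. Pick $x\in\Z$ with $x\equiv\alpha\bmod\fP$. Because $2(k-1)\geq k$,
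\[
\Phi(x+p^{k-1})\equiv\Phi(x)+p^{k-1}\Phi'(x)\equiv\Phi(x)\mod\fP^k.
\]
So $f(x+p^{k-1})\equiv f(x)\bmod\varphi(\p)^k$ although $p^{k-1}\notin\p^k$, contradicting Theorem~\ref{local}.

Thus $f(x)=t+\varepsilon\sigma(x)$ with $t=f(0)$ and $\varepsilon=f(1)-f(0)\neq0$. It follows that $\sigma(K)\subseteq L$. Since $f$ is onto, $\sigma(K)=L$ and $\varepsilon$ is a unit.
\end{proof}

\subsection{Countability}

\begin{proof}[Proof of Theorem~\ref{threshold}(b)]
Fix $\gamma<1$, and let $i$ be large in terms of $\gamma$. Let $f,g$ be isomorphisms that agree at $x_1,\dots,x_{i-1}$ and satisfy $\|f(x_i)\|,\|g(x_i)\|\leq e^{\gamma\omega(x_i)}$. We claim that $f(x_i)=g(x_i)$. The claim implies that an isomorphism with $\gamma(f)<1$ is determined by a rational number $\gamma$, a starting index and finitely many values, which proves the theorem.

Let $\varphi,\psi$ be the bijections of primes attached to $f,g$, and put $X=\|x_i\|$. Every $\p\mid\fm_i$ has $\mu(\p^k)\leq2X$. Discard those with $\Nm(\p)\leq W_i^{2/3}$ or $\mu(\p^k)\geq2X-2\rho(\OO_K)$. By Lemma~\ref{shell}, this lowers $\log\Nm(\fm_i)$ by $o(W_i)$.

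For a remaining $\p$, take a shortest non-zero $v\in\p^k$, and $u\in\OO_K$ with $\|u-v/2\|\leq\rho(\OO_K)$. Both $u$ and $u-v$ precede $x_i$. Hence $\varphi(\p)^k$ divides $f(u)-f(u-v)=g(u)-g(u-v)$, and so $\psi^{-1}(\varphi(\p))^k\mid v$. If $\psi^{-1}(\varphi(\p))\neq\p$, then $|\Nm(v)|\geq\Nm(\p)^{2k}>i^{4/3}$, which is impossible. So $\varphi(\p)=\psi(\p)$. As $x_i$ is congruent modulo $\p^k$ to an earlier element, $f(x_i)\equiv g(x_i)\bmod\varphi(\p)^k$.

Therefore $f(x_i)-g(x_i)$ lies in an ideal of norm $e^{(n-o(1))\omega(x_i)}$. Its size is at most $2e^{\gamma\omega(x_i)}$, so it is zero.
\end{proof}

\subsection{An open question}\label{open}

Is every isomorphism with $\gamma(f)<1$ standard when $K\neq\Q$? Our argument over $\Q$ multiplies $f$ by polynomials. In other fields, $\varphi$ may a priori permute the primes of a given norm arbitrarily, and then non-constant polynomials need not be periodic.

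\section{Maps of critical growth}\label{sec_critical}

\subsection{Statement}

In view of Theorem~\ref{threshold}(b), part (c) follows from:

\begin{theorem}\label{existence}
If $\zeta_K=\zeta_L$, there are uncountably many isomorphisms $f$ with $\gamma(f)\leq1$.
\end{theorem}

We choose the values $f(x_i)$ in turn. Each is prescribed modulo an ideal of norm about $e^{n\omega(x_i)}$ and has to avoid the earlier values modulo the $k$-th powers of all other primes. We need such a value whose size is hardly larger than the modulus requires. We will show that it exists with high probability if the earlier values were chosen at random.

Since $\zeta_K=\zeta_L$, we can fix a norm-preserving bijection $\varphi$ between the primes of $K$ and $L$. The \emph{class at $\p$} of $x\in\OO_K$ is $x\bmod\p^k$, and that of $y\in\OO_L$ is $y\bmod\varphi(\p)^k$. A class at a finite set $P$ of primes is a choice of a class at each $\p\in P$. Put
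\[
Q_\p=\Nm(\p)^k,\qquad Q_P=\prod_{\p\in P}Q_\p,\qquad R_t=\frac{W_t}{\log W_t},\qquad\lambda_t=(\log\log(t+100))^{1/4}.
\]
Let $C_t$ be the set of primes with $\rho(\p^k)\leq(1+\lambda_s^{-1/n})\|x_s\|$ for some $s\leq t$, and let $C_0=\emptyset$. Put $P_t^0=C_t\cup\{\p:\p\mid\fm_t\}$ and $Q_t^0=Q_{P_t^0}$.

\begin{lemma}\label{closing}
For large $t$:
\begin{enumerate}
\item The primes in $P_t^0$ have norm $\ll W_t$, and $\log Q_t^0=n\omega(x_t)+o(W_t)$.
\item If $\p\notin C_t$, then $\Nm(\p)\gg W_t$, and $x_1,\dots,x_t$ miss $\gg Q_\p/\lambda_t$ classes at $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on norms follow from $\rho(\p^k)^n\asymp\mu(\p^k)^n\asymp Q_\p$. A prime in $C_t$ not dividing $\fm_t$ has $\|x_t\|\leq\rho(\p^k)\leq(1+o(1))\|x_t\|$, so Lemma~\ref{shell} gives (a).

For (b), write $\rho=\rho(\p^k)$ and $\delta=\lambda_t^{-1/n}$. Take a point of $K\otimes\R$ at distance $\rho$ from $\p^k$. For a small constant $c>0$, there are $\gg(\delta\rho)^n\gg Q_\p/\lambda_t$ integers within distance $c\delta\rho$ of it, and they are pairwise incongruent modulo $\p^k$. Their distance from $\p^k$ is at least $(1-c\delta)\rho>\|x_t\|$, so their classes are missed.
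\end{proof}

\subsection{The construction}

A \emph{state} consists of a finite set $D\subseteq\OO_K$, an injection $f:D\to\OO_L$, and partial bijections $\pi_\p$ from $\OO_K/\p^k$ to $\OO_L/\varphi(\p)^k$ such that $\pi_\p(x)$ is the class of $f(x)$ for all $x\in D$. Finitely many primes are \emph{closed}, and for these $\pi_\p$ is defined everywhere. For all other primes, it is defined exactly on the classes meeting $D$. We start with $D=\emptyset$ and no closed primes. Let $A_\p$ be the set of classes outside the range of $\pi_\p$, and let $r_\p=|A_\p|$.

For $x\notin D$, let $P(x)$ be the finite set of primes for which $\pi_\p(x)$ is defined. We call $x$ and $y\in\OO_L$ \emph{compatible} if the class of $y$ at $\p$ equals $\pi_\p(x)$ for $\p\in P(x)$ and lies in $A_\p$ for $\p\notin P(x)$. Then $y\notin f(D)$, and setting $f(x)=y$ gives a new state. By Lemma~\ref{density}, the $y$ compatible with $x$ have density $Q_{P(x)}^{-1}\prod_{\p\notin P(x)}r_\p/Q_\p>0$. The same holds with the two fields interchanged, for $y\notin f(D)$ and the set $P(y)$ of primes for which $\pi_\p^{-1}(y)$ is defined.

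Enumerate $\OO_L$ by increasing size, and let $t_0$ be a large constant. Round $t=1,2,\dots$ has three steps.

\begin{description}
\item[Step 1] Close each $\p\in C_t\setminus C_{t-1}$ by extending $\pi_\p$ to a bijection, uniformly at random and independently for different $\p$.
\item[Step 2] If $x_t\notin D$, choose a compatible value $f(x_t)$ by the rule given below.
\item[Step 3] If $t\geq t_0$ is a power of $2$, let $y$ be the first element outside $f(D)$. Set $f(x)=y$ for the first compatible $x$ that satisfies \eqref{back} below.
\end{description}

The limit is a bijection $f:\OO_K\to\OO_L$ satisfying the local condition, hence an isomorphism. Values assigned in Step 3 of round $t$ have size $\ll t^{1/n}$.

Up to the end of round $t$, the set $D$ has $O(\log t)$ elements other than $x_1,\dots,x_t$. For large $t$, Lemma~\ref{closing}(b) therefore gives, in all states up to that point,
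\begin{equation}\label{free}
r_\p\gg\frac{Q_\p}{\lambda_t}\quad\text{for }\p\notin C_t,\qquad\prod_{\p\notin C_t}\frac{Q_\p}{r_\p}=e^{O(\lambda_tR_t)}.
\end{equation}
For the second bound, use $\log(Q_\p/r_\p)\leq|D|/r_\p\ll\lambda_tt/Q_\p$ and $\sum_{\Nm(\p)\gg W_t}Q_\p^{-1}\ll R_t/t$.

\subsubsection*{The rule for Step 3}
For $x_i\neq x$, let $\fd_i(x)$ be the product of the primes $\p\notin P(y)$ with $\p^k\mid x-x_i$. We require
\begin{equation}\label{back}
\Nm(\fd_i(x))\leq i^3e^{\lambda_t^2R_t}\qquad\text{for all $i$ with }x_i\neq x.
\end{equation}
To see that this is possible, let $Z\to\infty$. By \eqref{free}, there are at least $e^{-O(\lambda_tR_t)}Z^n/Q_{P(y)}$ compatible $x$ with $\|x\|\leq Z$. If $\|x_i\|>Z^{1/3}$, then \eqref{back} holds for $i$ automatically, as $|\Nm(x-x_i)|\ll i^3$ and $k\geq2$. For each of the $O(Z^{n/3})$ other $i$, sum \eqref{count} over the possible ideals $\fd_i(x)$, which have norm $\ll Z^{n/k}$. This shows that the number of compatible $x$ violating the bound for $i$ is
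\[
\ll i^{-3}e^{-\lambda_t^2R_t}Z^n/Q_{P(y)}+Z^{n/k}.
\]
Summing over $i$, we see that not all compatible $x$ are excluded, provided $t_0$ is large.

Suppose $x_i\notin D$ at the start of Step 2 in round $i\geq t_0$, and write $P_i=P(x_i)$ for this state. Let $P_i^1\subseteq P_i$ consist of the primes for which $\pi_\p(x_i)$ was first defined in some Step 3. Then $P_i^0\subseteq P_i\subseteq P_i^0\cup P_i^1$. Each prime in $P_i^1$ divides the ideal $\fd_i(x)$ of the corresponding step. Multiplying \eqref{back} over the powers of two $t<i$, we obtain
\begin{equation}\label{extra}
Q_{P_i^1}\leq e^{O(\lambda_i^2R_i)},\qquad Q_i^0\leq Q_{P_i}\leq Q_i^0\,e^{O(\lambda_i^2R_i)}.
\end{equation}

\subsubsection*{The rule for Step 2}
For $t<t_0$, take the first compatible value. For $t\geq t_0$, let $\mathcal Y(Z)$ be the set of compatible $y$ with $\|y\|\leq Z$. Call $Z$ \emph{good} if:
\begin{enumerate}[label=(G\arabic*)]
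\item $|\mathcal Y(Z)|\geq\max\big(2,\ e^{-\lambda_t^2R_t}Z^n/Q_{P_t}\big)$.
\item Let $S$ consist of one or two primes outside $P_t$ of norm at most $t^3$, and let $a_\p\in A_\p$ for $\p\in S$. Then the proportion of $y\in\mathcal Y(Z)$ with these classes is $(1+\eta)\prod_{\p\in S}r_\p^{-1}$ with $|\eta|\leq1/\log t$.
\end{enumerate}
By Lemma~\ref{density} and \eqref{free}, all large $Z$ are good. Only finitely many states can occur in round $t$, so we can fix a non-random number $Y_t^*\geq1$ that is good in all of them. Define $Y_t$ by
\[
Y_t^n=Q_t^0\,e^{4W_t/\lambda_t},\qquad\text{so that}\qquad\log Y_t=(1+o(1))\omega(x_t).
\]
We draw $f(x_t)$ uniformly from $\mathcal Y(Y_t)$ if $Y_t$ is good, and from $\mathcal Y(Y_t^*)$ otherwise. Note that (G1) and (G2) hold for the set actually used, whatever has happened before.

Our aim is to show that $Y_i$ is very likely to be good. For the next two subsections, fix a large $i$, write $W,R,\lambda,Y$ for $W_i,R_i,\lambda_i,Y_i$, and put $z=e^{W/\lambda}$. We have $\lambda^2R=o(\log z)$.

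\subsection{Medium primes}

Let $\M$ be the set of primes $\p\notin C_i$ with $Q_\p\leq z$. Let $a$ be a class at a finite set $P$ of primes. In any state up to the start of Step 2 in round $i$, define
\[
U(P,a)=\sum_{\substack{\|y\|\leq Y\\ y\text{ in the class }a}}w(y),\qquad
w(y)=\frac{Q_P}{v_LY^n}\prod_{\p\in\M\setminus P}\frac{Q_\p}{r_\p}\,\mathbf 1[y\in A_\p].
\]
This is the number of $y$ that survive the sieve by $\M\setminus P$, divided by the expected number.

\begin{lemma}\label{medium}
With probability at least $1-e^{-W}$, at the start of Step 2 in round $i$ we have $|U(P,a)-1|\leq e^{-R}$ for all $(P,a)$ with $Q_P\leq Y^n/z^2$.
\end{lemma}

\begin{proof}
Put
\[
\kappa=\frac{\lambda^3}{\log W},\qquad\theta=\frac Ri\leq\frac1{W\log W},\qquad\Theta=\theta(\log W)^{1/10}.
\]
Then $z^\kappa=e^{\lambda^2R}$. For $\p\in\M$ we have $Q_\p^\kappa\ll e^{k\lambda^3}(\Nm(\p)/W)^{1/2}$, and $\lambda e^{k\lambda^3}=(\log W)^{o(1)}$. So \eqref{free} gives
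\begin{equation}\label{Theta}
\sum_{\p\in\M}\frac{Q_\p^\kappa}{r_\p}\leq\Theta,\qquad\sum_{\p\in\M:\ \Nm(\p)>W^3}\frac{Q_\p^\kappa}{r_\p}\leq\frac\Theta{\log W}.
\end{equation}

Step 1 never changes $U$. We regard Steps 2 and 3 of rounds $1,\dots,i-1$ as \emph{moves} $s=1,\dots,2i-2$, including those in which nothing happens. Let
\[
b_s(P)=(1+\theta)^s\,e^{3\lambda^2R/2}\,(Q_P/Y^n)^\kappa.
\]
Call $P$ \emph{small} if $Q_P\leq Y^n/z$. The state after $s$ moves is \emph{balanced} if $|U(P,a)-1|\leq b_s(P)$ for all small $P$ and all $a$. If $Q_P\leq Y^n/z^2$, then $b_s(P)\leq e^{2R-\lambda^2R/2}\leq e^{-R}$. So it suffices to show that all states are balanced with the stated probability.

By \eqref{count}, we initially have $|U(P,a)-1|<b_0(P)/2$ for all small $P$. Moreover, if $Q_P\leq Y^n$ and $P'$ is not small, then \eqref{count} and \eqref{free} give in every state
\begin{equation}\label{trivial}
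1+U(P,a)\leq e^{O(\lambda R)}\leq e^{-R}\,b_s(P').
\end{equation}

\emph{The effect of one move.} Suppose the state after $s$ moves is balanced and the next move sets $f(x)=y^*$. Fix a small $P$ and a class $a$. Write $b=b_s(P)$, and let $U,U'$ be the values of $U(P,a)$ before and after the move. Let $J$ be the set of $\p\in\M\setminus P$ for which $\pi_\p(x)$ is undefined. For these $\p$, the move removes the class of $y^*$ from $A_\p$.

For $S\subseteq J$, let $r_S=\prod_{\p\in S}r_\p$, and let $U_S$ be the old value of $U(P\cup S,a')$, where $a'$ extends $a$ by the classes of $y^*$. Let $\chi_\p(y)$ be the indicator that $y$ and $y^*$ have the same class at $\p$. By the definitions,
\[
\sum_yw(y)\prod_{\p\in S}\chi_\p(y)=\frac{U_S}{r_S},\qquad
\sum_yw(y)\prod_{\p\in J}(1-\chi_\p(y))=U'\prod_{\p\in J}\Big(1-\frac1{r_\p}\Big).
\]
Order $J$. Call $S$ \emph{inner} if $P\cup S$ is small. Call it a \emph{boundary set} if it is not inner but becomes inner on removing its last element. For arbitrary numbers $\chi_\p$, with $\chi_S=\prod_{\p\in S}\chi_\p$, we have
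\[
\prod_{\p\in J}(1-\chi_\p)=\sum_{S\text{ inner}}(-1)^{|S|}\chi_S+\sum_{S\text{ boundary}}(-1)^{|S|}\chi_S\prod_{\p>\max S}(1-\chi_\p),
\]
as one sees by grouping the non-inner subsets by their shortest non-inner initial segment. Apply this to the numbers $\chi_\p(y)$ and to the numbers $1/r_\p$, and subtract:
\[
(U'-1)\prod_{\p\in J}\Big(1-\frac1{r_\p}\Big)=\sum_{S\text{ inner}}(-1)^{|S|}\frac{U_S-1}{r_S}+O\Big(\sum_{S\text{ boundary}}\frac{U_S+1}{r_S}\Big).
\]
For inner $S$ we have $|U_S-1|\leq bQ_S^\kappa$. For boundary sets we have $Q_{P\cup S}\leq Y^n$, so $U_S+1\leq e^{-R}bQ_S^\kappa$ by \eqref{trivial}. By \eqref{Theta}, the boundary sets and the inner sets with $|S|\geq2$ contribute $O(\Theta^2b)$. Also, if $\{\p\}$ is not inner, then $|U-1|\leq e^{-R}bQ_\p^\kappa$ by \eqref{trivial}. Dividing by the product on the left, we conclude that
\begin{equation}\label{increment}
U'-U=\sum_{\p\in J:\ \{\p\}\text{ inner}}\frac{U-U_{\{\p\}}}{r_\p}+O(\Theta^2b),\qquad|U-U_{\{\p\}}|\leq2bQ_\p^\kappa.
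\end{equation}
In particular, $U'-U=O(\Theta b)$.

Call a move \emph{special} if it is Step 2 of a round $t\leq W$, or Step 3 of a round that is a power of two. There are at most $2W$ special moves. The average of $U_{\{\p\}}$ over the classes of $y^*$ in $A_\p$ is exactly $U$. Hence, for a move that is not special, (G2), \eqref{Theta} and \eqref{increment} show that the conditional expectation of $U'-U$ is $O(\Theta b/\log W)=o(\theta b)$.

\emph{Concentration.} Fix $(P,a)$ with $P$ small, and a sign. Let $\xi_s=\pm(U(P,a)-1)/b_s(P)$, evaluated after $s$ moves. From a balanced state,
\[
\xi_{s+1}-\xi_s=\frac{\pm(U'-U)/b-\theta\xi_s}{1+\theta}=O(\Theta).
\]
If in addition $\xi_s\geq\frac12$ and the move is not special, this increment has conditional expectation at most $-\theta/4$.

Suppose that the first unbalanced state has $\xi_s>1$. Consider the moves since $\xi$ was last below $\frac12$. The first of them and the special ones change $\xi$ by $O(W\Theta)=o(1)$ in total. The other $m$ moves therefore raise $\xi$ by at least $\frac13$, and so exceed the sum of their conditional expectations by at least $\frac13+m\theta/4$. Apply the Azuma--Hoeffding inequality to the centred increments, stopped at the first unbalanced state. For a given interval of moves, the probability of such an excess is at most
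\[
\exp\Big(-c\,\frac{(\frac13+m\theta/4)^2}{m\Theta^2}\Big)\leq\exp\Big(-\frac{c\,\theta}{3\Theta^2}\Big)\leq\exp\Big(-\frac c3W(\log W)^{4/5}\Big)
\]
for a constant $c>0$. There are $O(i^2Y^{2n})=e^{O(W)}$ choices of the interval, the sign and $(P,a)$. A union bound finishes the proof.
\end{proof}

\subsection{Large primes}

Let $\mathcal B$ be the set of elements of $\OO_L$ divisible by $\varphi(\p)^k$ for some $\p$ with $Q_\p>z$. Summing \eqref{count} over the primes with $z<Q_\p\leq Z^n$ gives
\begin{equation}\label{tail}
\#\{y\in\mathcal B:\|y\|\leq Z\}\ll Z^nz^{-1/2}\qquad\text{for }Z\geq Y.
\end{equation}
For $y\in\OO_L$, let $\mathcal E(y)$ be the event that, at the start of Step 2 in round $i$, we have $x_i\notin D$ and $\pi_\p(x_i)$ is the class of $y$ for all $\p\in P_i^0$. Let $N$ be the number of $y$ with $\|y\|\leq Y$ for which $\mathcal E(y)$ holds and $y\in f(D)+\mathcal B$ in that state.

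\begin{lemma}\label{large}
With probability at least $1-z^{-1/12}$, we have $N\leq z^{-1/4}Y^n/Q_i^0$.
\end{lemma}

\begin{proof}
Let $t_0\leq j<i$, let $Z\in\{Y_j,Y_j^*\}$, and let $\mathcal F(y')$ be the event that Step 2 of round $j$ draws the value $y'$ from $\mathcal Y(Z)$. We claim that for all $y,y'$,
\begin{equation}\label{entropy}
\Pr(\mathcal E(y))\leq\frac{e^{O(\lambda^2R)}}{Q_i^0},\qquad
\Pr(\mathcal E(y)\cap\mathcal F(y'))\leq\frac{e^{O(\lambda^2R)}}{Q_i^0Z^n}.
\end{equation}
We prove the second bound; the first is obtained by omitting everything that refers to $j$.

The event makes the \emph{demands} that $\pi_\p(x_i)$ be the class of $y$ for $\p\in P_i^0$, and that $\pi_\p(x_j)$ be the class of $y'$ for $\p\in P_j^0$. There are $O(R)$ demands, and their primes have norm $\ll W$. A demand is \emph{decided} when the value of $\pi_\p$ in question is first defined. The demands on $x_j$ are decided before Step 2 of round $j$, and those on $x_i$ before Step 2 of round $i$.

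Discard a demand on $x\in\{x_i,x_j\}$ at $\p$ if $\Nm(\p)\leq W^{2/3}$, or $\p^k\mid x_i-x_j$, or $\p^k\mid x-x_s$ for some $s\leq W^{1/2}$ with $x_s\neq x$. A non-zero difference of two of $x_1,\dots,x_i$ has norm $\ll W^k$, so it is divisible by $\p^k$ for at most one $\p$ of norm greater than $W^{2/3}$. Hence the product of the $Q_\p$ over the discarded demands is $e^{O(R)}$.

Now consider the remaining demands. Step 2 of round $s$ decides none of them if $s\leq W^{1/2}$ or $s=j$. Otherwise it decides at most one for $x_i$ and one for $x_j$. Their primes are distinct, lie outside $P_s$, and have norm at most $s^3$. By (G2) and \eqref{free}, the conditional probability that these demands are met is at most the product of $C\lambda/Q_\p$ over them, for a constant $C$. The same bound holds for the demands decided in any Step 1. Indeed, closing $\p$ decides at most two demands, on different classes, by a uniformly random bijection between sets of size $\gg Q_\p/\lambda$. Finally, by (G1) and \eqref{extra}, the conditional probability of $\mathcal F(y')$ given everything before that draw is at most $p_0=e^{O(\lambda^2R)}Q_j^0/Z^n$.

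Form the product of $\mathbf 1[\mathcal F(y')]/p_0$ and of the factors $\mathbf 1[\text{demand met}]\,Q_\p/(C\lambda)$, over the remaining demands that are decided in Steps 1 and 2. By successive conditioning, its expectation is at most $1$. On the event $\mathcal E(y)\cap\mathcal F(y')$, the demands decided in Step 3 have their primes in $P_i^1$ and $P_j^1$, respectively. By \eqref{extra}, the product is then at least $e^{-O(\lambda^2R)}Q_i^0Q_j^0/p_0$. This proves \eqref{entropy}.

By \eqref{tail}, the number of pairs $(y,y')$ with $\|y\|\leq Y$, $\|y'\|\leq Z$ and $y-y'\in\mathcal B$ is $\ll Y^nZ^nz^{-1/2}$: fix the variable with the smaller range and count the other. So each choice of $j$ and $Z$ contributes at most $e^{O(\lambda^2R)}z^{-1/2}Y^n/Q_i^0$ to the expectation of $N$. The elements of $f(D)$ assigned in Step 3 or before round $t_0$ lie in a fixed set of $O(i)$ elements of size at most $Y$. For each element of this set, the first bound in \eqref{entropy} gives the same estimate. Altogether, the expectation of $N$ is at most $z^{-1/3}Y^n/Q_i^0$, and Markov's inequality applies.
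\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Let $i$ be large. Suppose that $x_i\notin D$ at the start of Step 2 in round $i$ and that the conclusions of Lemmas~\ref{medium} and~\ref{large} hold. We show that $Y=Y_i$ is good. Put
\[
N_0=\frac{v_LY^n}{Q_{P_i}}\prod_{\p\in\M\setminus P_i}\frac{r_\p}{Q_\p}\geq e^{-O(\lambda R)}\frac{Y^n}{Q_{P_i}}.
\]
Let $S$ and $(a_\p)$ be as in (G2), or let $S=\emptyset$. Then $S\subseteq\M$, and $Q_{P_i\cup S}\leq Y^n/z^2$ by \eqref{extra}. Count the $y$ with $\|y\|\leq Y$ that have the class $\pi_\p(x_i)$ for $\p\in P_i$, the class $a_\p$ for $\p\in S$, and a class in $A_\p$ for $\p\in\M\setminus P_i$. By Lemma~\ref{medium}, their number is $(1+O(e^{-R}))N_0\prod_{\p\in S}r_\p^{-1}$.

Every prime outside $\M\cup P_i$ has $Q_\p>z$. So all but at most $N$ of these $y$ are compatible with $x_i$. By Lemma~\ref{large} and \eqref{extra}, we have $N\leq e^{-R}N_0\prod_{\p\in S}r_\p^{-1}$. This gives (G1) and (G2).

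The failure probabilities $e^{-W_i}+e^{-W_i/(12\lambda_i)}$ are summable. By the Borel--Cantelli lemma, almost surely, for all large $i$, either $\|f(x_i)\|\leq Y_i$, or $f(x_i)$ was assigned in an earlier Step 3 and has size $\ll i^{1/n}$. Hence $\gamma(f)\leq1$ almost surely. By (G1), infinitely many values are drawn uniformly from sets with at least two elements. Each individual map therefore has probability zero, and uncountably many isomorphisms with $\gamma(f)\leq1$ must exist.
\end{proof}

\section{Units}\label{sec_units}

We now prove Theorem~\ref{units}. Write $U=\OO_K^\times$. The first lemma uses the familiar device of reading off parallelograms from the $4$-cycles of a Cayley graph (compare \cite[Theorem 16]{CMB}).

\begin{lemma}\label{affine}
Let $f$ be an automorphism of $\Gamma_{K,1}$ and let $x_0\in\OO_K$. Then $x\mapsto f(x_0+x)-f(x_0)$ is additive on $\Z[U]$ and maps $U$ onto $U$.
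\end{lemma}

\begin{proof}
Fix $u\in U$. Call $v\in U$ \emph{generic} if $u+v=u'+v'$ with $u',v'\in U$ implies $\{u',v'\}=\{u,v\}$. The generic $v$ generate $\Z[U]$ additively, as we now check.

If $U$ is finite, it lies on the unit circle, and every $v\neq-u$ is generic. Let $U$ be infinite, and let $v\neq-u$ be non-generic. Then $u'/u+v'/u-v/u=1$ is a solution in units with no vanishing subsum on the left. There are only finitely many of these \cite{Evertse,vdPS}, so all but finitely many $v$ are generic. Finitely many units generate $\Z[U]$, and multiplying them by a suitable unit makes them all generic.

For generic $v$, the common neighbours of $x$ and $x+u+v$ are exactly $x+u$ and $x+v$. The set of common neighbours of $f(x)$ and $f(x+u+v)$ is stable under the reflection $y\mapsto f(x)+f(x+u+v)-y$, which has at most one fixed point. Hence
\[
f(x+u)+f(x+v)=f(x)+f(x+u+v).
\]
So $f(x+u)-f(x)$ is unchanged when $x$ is translated by a generic $v$, and is therefore constant on $x_0+\Z[U]$. This gives additivity. The last claim holds because $f$ maps the neighbours of $x_0$ onto those of $f(x_0)$.
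\end{proof}

By Dirichlet's theorem, a number field has a proper subfield of the same unit rank only if it is a CM field and the subfield is its maximal real subfield. Put $E=K^+$ if $K$ is a CM field, and $E=K$ otherwise.

\begin{lemma}\label{monomial}
Let $A:K\to L$ be a $\Q$-linear map into a number field with $A(U)\subseteq\OO_L^\times$. For every $u\in U$ and every embedding $\iota:L\to\C$, the map $x\mapsto\iota(A(ux))$ on $E$ is a non-zero multiple of a single embedding of $E$.
\end{lemma}

\begin{proof}
The embeddings of $E$ generate a finitely generated group of characters of $\OO_E^\times$. Let $U_0$ be the common kernel of its torsion elements, a subgroup of finite index. The restrictions to $U_0$ form a free abelian group $\mathcal X$. Distinct embeddings remain distinct in $\mathcal X$, since $E$ is not a CM field and is therefore generated by $U_0$.

Each map $x\mapsto\iota(A(ux))$ is a $\C$-linear combination of the embeddings of $E$, and so defines an element of the group ring $\C[\mathcal X]$. The square of the product of these elements over all $\iota$ takes the value $\Nm(A(ux))^2=1$ at each $x\in U_0$. By the linear independence of characters, it equals $1$ in $\C[\mathcal X]$. The units of this Laurent polynomial ring are the non-zero multiples of monomials.
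\end{proof}

\begin{remark}
Taking $u=1$ extends \cite[Theorem 6.1]{GK} from totally real fields to all fields that are not CM.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{units}]
For a CM field, put $m=[U:\OO_{K^+}^\times]$. The map $u\mapsto u/\bar u$ identifies $U/\OO_{K^+}^\times$ with the group of $m$-th roots of unity.

(a) As $K$ is not exceptional, $U$ spans $K$ over $\Q$. By Lemma~\ref{affine}, it is enough to show that a $\Q$-linear bijection $A$ of $K$ with $A(U)=U$ has the form $x\mapsto\varepsilon\tau(x)$. If $K$ is not a CM field, this is Lemma~\ref{monomial} with $u=1$. If $K=\Q(\sqrt{-1})$, then $A(\sqrt{-1})=\pm\sqrt{-1}\,A(1)$, which suffices.

There remain the CM fields with $m\geq3$. Fix an embedding $\iota$ and write $\iota\circ A=\sum_\sigma c_\sigma\sigma$. For $u\in U$ and $x\in K^+$, the coefficient of $\sigma|_{K^+}$ in $\iota(A(ux))$ is $c_\sigma\sigma(u)+c_{\bar\sigma}\bar\sigma(u)$. Unless $c_\sigma=c_{\bar\sigma}=0$, it vanishes on at most one of the $m$ cosets of $\OO_{K^+}^\times$. Since $m\geq3$, Lemma~\ref{monomial} shows that only one pair $\sigma,\bar\sigma$ occurs. Thus $\iota\circ A=T\circ\sigma$ for an $\R$-linear map $T:\C\to\C$.

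Each of $\sigma(U)$ and $\iota(U)$ lies on the $m$ lines $e^{j\pi\sqrt{-1}/m}\R$ and meets all of them. So $T$ is invertible and permutes these lines, preserving or reversing their cyclic order. After composition with a rotation or reflection, it fixes at least three lines and is a scalar. Hence $T$ is $\C$-linear or antilinear, and $\iota\circ A$ is a multiple of one embedding. It follows that $A/A(1)$ is a field automorphism.

(b) The only standard maps fixing $\OO_{K^+}$ pointwise are the identity and complex conjugation. If $m=1$, then $U\subseteq\OO_{K^+}$. This is a proper non-zero direct summand of the group $\OO_K$, so infinitely many $\Z$-linear bijections fix it pointwise.

If $m=2$, then $K^+\neq\Q$, and $U=\OO_{K^+}^\times\cup\eta\,\OO_{K^+}^\times$ for a unit $\eta$ with $\bar\eta=-\eta$. Choose $\varepsilon\in\OO_{K^+}^\times$ with $\varepsilon\neq\pm1$ and $\varepsilon\equiv1\bmod2$, and put
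\[
A(x)=x+\frac{\varepsilon-1}{2}(x-\bar x).
\]
This map fixes $K^+$ and multiplies $\eta K^+$ by $\varepsilon$. It preserves $\OO_K$, and so does its inverse, which is obtained from $\varepsilon^{-1}$ in the same way. Hence $A$ is a non-standard $\Z$-linear bijection of $\OO_K$ with $A(U)=U$.
\end{proof}

\end{document}
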